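\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lev}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Almost biholomorphic maps]{Flexibility and rigidity of almost biholomorphic maps between strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
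\maketitle

\section{Introduction}

The purpose of this paper is to find out how much of the Riemann mapping theorem remains true for two bounded strongly pseudoconvex domains $D,D'\subset\C^n$, $n\ge2$. By the work of Poincar\'e \cite{Po}, Chern--Moser \cite{CM} and Fefferman \cite{Fe}, their boundaries carry local invariants that a biholomorphism must respect, and a generic pair of such domains is inequivalent. Injective holomorphic maps $F\colon D\to D'$ do exist, and Bracci and Zaitsev \cite{BZ} asked how nearly biholomorphic one can always choose them. They studied the jets of $F$ at one boundary point, and found that a flatness condition of order one can always be met, while the condition of order two forces $\p D$ and $\p D'$ to be equivalent up to weighted order $5$. We take up the global form of their question. {\em Can $F(D)$ be almost all of $D'$, and how regular can such a map be on $\ov D$?}

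\begin{Def}
A holomorphic map $F$ from $D$ to a complex manifold $X$ of the same dimension is a {\em filling map} if it is injective and $X\setminus F(D)$ has measure zero.
\end{Def}

If nothing is required at the boundary, filling maps are known to exist in the two model cases. Forn\ae ss and Stout \cite{FS1} constructed them for the polydisc, and Forn\ae ss and Stens\o nes \cite{FSt} for the ball. Embeddings with dense image of more general domains were obtained by Di Salvo \cite{DS}. These maps are limits on compact subsets. To our knowledge, it was not known whether a filling map of the ball that is not surjective can be even continuous on the closed ball.

We show that the answer depends on the H\"older exponent. Let $0<\theta\le1/4$. We say that $D'$ has the {\em cone property with constant $\theta$} if there is $s_0>0$ such that every $y\in D'$ admits a unit vector $v$ with $B(y+tv,2\theta t)\subset D'$ for $0<t\le s_0$. Every bounded Lipschitz domain has this property for some $\theta$, and one can take $\theta=1/4$ if the boundary is of class $C^1$. Our first result is a Riemann mapping theorem up to a null set, with H\"older continuous extension to the boundary.

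\begin{Thm}\label{flex}
Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with smooth boundary, and let $D'\subset\C^n$ be a bounded domain having the cone property with constant $\theta$. Then there is a filling map $F\colon D\to D'$ of class $C^\alpha(\ov D)$, where $\alpha>0$ depends only on $n$ and $\theta$. In particular $F(\ov D)=\ov{D'}$.

Moreover, every injective holomorphic map from a neighborhood of $\ov D$ into $D'$ can be approximated by such maps, uniformly on compact subsets of $D$.
\end{Thm}

There is no condition on the topology of the domains, and $D'$ need not be pseudoconvex. The theorem also shows that every compact complex manifold arises from the closed ball, or from any other $\ov D$, by identifying boundary points:

\begin{Cor}\label{manifold}
Let $D$ be as in Theorem~\ref{flex} and let $X$ be a compact connected complex manifold of dimension $n$. Then there is a H\"older continuous map of $\ov D$ onto $X$ whose restriction to $D$ is a filling map.
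\end{Cor}

In contrast to this, for larger exponents a filling map cannot omit any point. Here nothing is assumed about the target.

\begin{Thm}\label{rigid}
Let $D\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain with smooth boundary, whose Levi form does not vanish identically on any nonempty open subset of $\p D$. Let $F\colon D\to\C^n$ be injective, holomorphic and of class $C^\alpha(\ov D)$ with $\alpha>3/4$. Then $F(D)$ is the interior of its closure. In particular, if $F(D)$ is a dense subset of a domain $D'$, then $F\colon D\to D'$ is biholomorphic.
\end{Thm}

\begin{Rem}
The condition on the Levi form cannot be dropped. Let $D\subset\{\im w>0\}$ be a smoothly bounded convex domain whose boundary contains a neighborhood of $0$ in $\{\im w=0\}$. Then $(z,w)\mapsto(z,w^2)$ maps $D$ injectively onto a domain with a slit. The same example shows that Theorem~\ref{rigid} has no analogue for $n=1$.
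\end{Rem}

Thus, for any two inequivalent smoothly bounded strongly pseudoconvex domains in $\C^n$, filling maps of class $C^\alpha$ exist when $\alpha\le\alpha(n)$ and do not exist when $\alpha>3/4$. This parallels the flexibility and rigidity of $C^{1,\alpha}$ isometric embeddings, see \cite{CDS}. The exponent $\alpha(n)$ given by our proof is small, and we do not determine the critical one.

As in \cite{FSt}, we fill $D'$ by repeatedly absorbing a packing of balls into the image. The usual way to make an embedding reach a new place is to expose a boundary point along an arc \cite{FW,DFW}. The derivatives of the resulting map are exponentially large in terms of the width of the tube around the arc, and this is too much for a H\"older estimate. We use instead an explicit formula that attaches many balls at once at polynomial cost, and we iterate it with rapidly decreasing scales, as in schemes of Nash type. For Theorem~\ref{rigid} we follow the complex tangent hyperplanes of the boundary, as Webster did in his reflection principle \cite{We}. We show that their images match across a slit and form a field of class $W^{1,2}$, using a mollification in the spirit of \cite{CET,CDS}. An integration by parts then contradicts the positivity of the Levi form.

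The paper is arranged as follows. Section~\ref{s2} contains the attaching construction. In Section~\ref{s3} we iterate it and prove Theorem~\ref{flex} and Corollary~\ref{manifold}. Section~\ref{s4}, which is independent of these two, contains the proof of Theorem~\ref{rigid}. Some standard auxiliary facts are proved in the Appendix.

\section{Attaching holomorphic balls}\label{s2}

In this section and the next, $D$ is as in Theorem~\ref{flex}. We denote by $\rho$ the signed distance to $\p D$, negative in $D$, and by $H_p$ the complex tangent space at $p\in\p D$. We write $\B$ for the unit ball, $e:=(0,\dots,0,1)$, and $b=(b',b_n)$ for $b\in\C^n$. For an open set $U$ we put $U_t:=\{x\in U:\dist(x,\p U)>t\}$. When two points $x_1,x_2$ are being considered, $\Delta f$ stands for $f(x_1)-f(x_2)$.

The letters $c,C$ denote positive constants depending on the domains. Any two points of $\ov D$ can be joined in $\ov D$ by a path of length at most $C|\Delta x|$, so bounds on derivatives give Lipschitz bounds. The parameter $L$ below is always assumed to be large, depending on the domains. The symbol $L^*$ stands for a power $L^k$ whose exponent depends only on $n$ and may change from one occurrence to the next, and $L^{-*}$ stands for its reciprocal.

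\begin{Def}
For $U=D$ or $U=\B$, let $\E(U,L)$ be the set of maps $F$ into $\C^n$, holomorphic near $\ov U$, such that on $\ov U$
\[
\|dF\|\le L,\qquad \|d^2F\|\le L,\qquad |\Delta F|\ge|\Delta x|/L .
\]
\end{Def}

\begin{Pro}\label{attach}
There is $c_0>0$, depending only on $D$, with the following property. Let $F\in\E(D,L)$ and $G_1,\dots,G_N\in\E(\B,L)$, where $N\le L$. Suppose that $F(D),G_1(\B),\dots,G_N(\B)$ are pairwise disjoint and that each $G_j(\ov\B)$ meets $F(\ov D)$. Then there is $\wt F\in\E(D,L^*)$ such that:
\begin{enumerate}
\item[(i)] for every $x\in\ov D$, either $|\wt F(x)-F(x)|\le1/L$, or there is $j$ such that both $F(x)$ and $\wt F(x)$ lie within $1/L$ of $G_j(\B)$;
\item[(ii)] $|\wt F-F|\le 1/L$ on $D_{1/L}$;
\item[(iii)] $\wt F(D)\supset G_j(c_0\B)$ for every $j$.
\end{enumerate}
\end{Pro}

We first describe the model for one ball. By \cite{Fo}, there are a holomorphic embedding $\psi$ of a neighborhood of $\ov D$ into some $\C^{n'}$ and a bounded strongly convex domain containing $\psi(D)$, whose boundary contains $\psi(\p D)$ and is transversal to $\psi$. For $p\in\p D$ let $h_p(x)$ be the Hermitian product of $\psi(p)-\psi(x)$ with the outer unit normal of the convex domain at $\psi(p)$. The functions $h_p$ are holomorphic and uniformly bounded on a fixed neighborhood of $\ov D$. They satisfy $h_p(p)=0$ and
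\begin{equation}\label{peak}
\re h_p\ge4\kappa^2|x-p|^2\ \text{ on }\ov D,\qquad \re h_p=-\mu_p\,\rho+O(|x-p|^2),
\end{equation}
with a constant $\kappa>0$ and $c\le\mu_p\le C$.

Fix $p$, write $h=h_p$, and choose a unitary identification of $H_p$ with $\C^{n-1}$. Let $z(x)\in\C^{n-1}$ be the orthogonal projection of $x-p$ to $H_p$. Then $(z,h)$ is a bi-Lipschitz holomorphic chart on a ball $B(p,r_0)$, with uniform constants. For a small $\sigma>0$ define, near $\ov D$,
\begin{equation}\label{model}
\zeta:=\Big(1+\frac h\sigma\Big)^{-1/2},\qquad P:=\Big(\frac{\kappa\zeta^2}{\sqrt\sigma}\,z,\ -\frac32\zeta\Big),
\end{equation}
using the principal root. The map $e+P$ sends a tiny neighborhood of $p$ over a definite part of $\B$, and the rest of $\ov D$ close to $e$. More precisely, put
\[
\Lambda:=\{b\in\C^n: 1-|e+b|\ge|b|/12\}.
\]

\begin{Lem}\label{lobe}
There is $c_0>0$ such that for all small $\sigma$ and all $0<\tau\le1$:
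\begin{enumerate}
\item[(a)] $P(\ov D)\subset\Lambda$;
\item[(b)] $\|dP\|+\|d^2P\|\le C\sigma^{-3}$ on $\ov D$, and $|P|+\|dP\|\le C\sqrt\sigma\,\tau^{-4}$ on $\ov D\setminus B(p,\tau)$;
\item[(c)] if $x_1,x_2\in\ov D\cap B(p,r_0)$ and $|P(x_1)|,|P(x_2)|\ge\tau$, then $|\Delta x|\le C\sqrt\sigma\,\tau^{-4}|\Delta P|$;
\item[(d)] there is a continuous map $S\colon 2c_0\ov\B\to D\cap B(p,\sqrt\sigma)$ with $e+P(S(b))=b$.
\end{enumerate}
\end{Lem}

\begin{proof}
On $\ov D$ we have $\re\zeta^{-2}\ge1$. Hence $|\arg\zeta|<\pi/4$ and $\re\zeta^{-1}\ge1$, that is, $|\zeta|^2\le\re\zeta$. Since $\re h/\sigma\le|\zeta|^{-2}$, \eqref{peak} gives
\begin{equation}\label{zbound}
\kappa|\zeta||z|\le\sqrt\sigma/2 .
\end{equation}
Thus $|P'|\le|\zeta|/2$ and $|P|\le2|\zeta|$, and
\[
1-|e+P|^2\ge3\re\zeta-\tfrac52|\zeta|^2\ge\tfrac12\re\zeta\ge|P|/6 .
\]
This proves (a). Part (b) follows by differentiating
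\[
P=\sqrt\sigma\,\big(\kappa z(h+\sigma)^{-1},\,-\tfrac32(h+\sigma)^{-1/2}\big),
\]
because $|h+\sigma|\ge\sigma+4\kappa^2|x-p|^2$. The relations \eqref{model} are inverted by
\begin{equation}\label{invert}
\zeta=-\tfrac23P_n,\qquad h=\sigma(\zeta^{-2}-1),\qquad z=\kappa^{-1}\sqrt\sigma\,\zeta^{-2}P'.
\end{equation}
This gives (c), since there $\tau/2\le|\zeta|\le1$. For (d), let $S(b)$ be the point whose coordinates are given by \eqref{invert} with $P=b-e$. If $c_0$ is small, then $\zeta$ is close to $2/3$, so that $\re h\ge\sigma$, while $|S(b)-p|^2\le C(c_0^2\sigma+\sigma^2)$. By \eqref{peak}, $S(b)\in D$ when $c_0$ and $\sigma$ are small.
\end{proof}

The next estimate controls the region where the ball joins the domain. It is uniform in $\sigma$, and it is the reason for taking a square root in \eqref{model}.

\begin{Lem}\label{neck}
Let $M$ be a positive definite Hermitian matrix of size $n-1$, let $\lambda>0$ and $a\in\C^{n-1}$, and suppose that $\|M^{\pm1}\|,\lambda^{\pm1},|a|\le K$. Put $\Phi:=(Mz+ha,\lambda h)+P$. Then for all $x_1,x_2\in\ov D$,
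\[
|\Delta z|+|\Delta h|+|\Delta P|\le CK^4|\Delta\Phi| .
\]
\end{Lem}

\begin{proof}
Write $z_i,\zeta_i$ for the values at $x_i$, and put $u_i:=\sqrt{h(x_i)+\sigma}$. Then $|\arg u_i|<\pi/4$, so
\[
\Delta\zeta=-q\,\Delta h,\qquad q:=\frac{\sqrt\sigma}{u_1u_2(u_1+u_2)},\qquad|\arg q|<\frac{3\pi}4 .
\]
Since $\Delta\Phi_n=(\lambda+\frac32q)\Delta h$ and $\cos(3\pi/8)>1/3$, we obtain
\[
\lambda|\Delta h|+|\Delta\zeta|\le3|\Delta\Phi_n| .
\]
We may assume $|\zeta_1|\le|\zeta_2|$. With $m_i:=\kappa\zeta_i^2/\sqrt\sigma$ we have
\[
\Delta\Phi'=(M+m_1)\Delta z+(m_1-m_2)z_2+a\,\Delta h .
\]
By \eqref{zbound}, the second term has norm at most $|\Delta\zeta|$. Since $\re m_1>0$, the first has norm at least $|\Delta z|/K$. Hence $|\Delta z|\le7K^3|\Delta\Phi|$. The bound for $\Delta P$ now follows from the definition of $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{attach}]
After composing $G_j$ with a rotation of $\B$, we have $G_j(e)=F(p_j)$ for some $p_j\in\p D$. Put $\Gamma_j(b):=G_j(e+b)-G_j(e)$. We shall take
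\begin{equation}\label{sum}
\wt F:=F+\sum_{j=1}^N\Gamma_j\circ P_j,
\end{equation}
where $P_j$ is the map \eqref{model} at $p_j$. By Lemma~\ref{lobe}(a), $\wt F$ is holomorphic near $\ov D$.

{\em Step 1: the estimate near a point of contact.} We drop the index $j$. The disjoint smooth domains $F(D)$ and $G(\B)$ have opposite tangent half-spaces at $F(p)$. Hence $T:=(d\Gamma_0)^{-1}dF_p$ maps $\{\re dh>0\}$ onto $\{\re b_n>0\}$, where $dh$ is taken at $p$. So the last component of $T$ is $\lambda\,dh$ with $\lambda>0$. By the polar decomposition of $T|_{H_p}$, we can choose the identification of $H_p$ with $\C^{n-1}$ so that
\[
T=(M\,dz+a\,dh,\ \lambda\,dh)
\]
with $M$ positive definite. We use this identification to define $P$. The hypothesis of Lemma~\ref{neck} holds with $K=CL^2$.

Suppose that $x_1,x_2\in\ov D$ satisfy $|x_i-p|\le\eta$ and $|P(x_i)|\le\eta$, where $\eta<r_0$. Linearizing $F$ and $h$ at $p$, and $\Gamma$ at $0$, gives
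\[
\big|\Delta(F+\Gamma\circ P)-d\Gamma_0\,\Delta\Phi\big|\le L^*\eta\,(|\Delta x|+|\Delta P|).
\]
By Lemma~\ref{neck}, $|d\Gamma_0\,\Delta\Phi|\ge L^{-*}(|\Delta x|+|\Delta P|)$. Thus, if $\eta=L^{-k_1}$ with $k_1$ large, such points satisfy
\begin{equation}\label{neckest}
|\Delta(F+\Gamma\circ P)|\ge\eta|\Delta x|,
\end{equation}
whatever the value of $\sigma$.

{\em Step 2: separation.} Let $\nu(p)$ be the outer unit normal of $F(D)$ at $F(p)$. It is an $L^*$-Lipschitz function of $p$. Let $t=L^{-6}$ and $|u-t\nu(p_j)|<t/2$. Then $b:=((d\Gamma_j)_0)^{-1}u$ satisfies $|b|\le2Lt$ and $\re b_n\le-t/(2L)$. Hence $1-|e+b|\ge t/(4L)$, while $|\Gamma_j(b)-u|\le4L^3t^2$. By Lemma~\ref{rouche}, $G_j(\B)$ contains the ball $B(F(p_j)+t\nu(p_j),t/2)$. These balls are therefore disjoint, and $|p_i-p_j|\ge L^{-*}$ for $i\ne j$. We fix $k_1$ so large that also $|p_i-p_j|\ge10\eta$.

On $\ov D\times\Lambda^N$, with the sum of the distances of the factors, consider the $CL$-Lipschitz map
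\[
\Psi(x,b^1,\dots,b^N):=F(x)+\sum_j\Gamma_j(b^j).
\]
Let $Y$ be the set of points for which $b^j\neq0$ implies $x=p_j$. It is a copy of $\ov D$ with a copy of $\Lambda$ attached at each $p_j$. We claim that
\begin{equation}\label{skeleton}
|\Psi(y_1)-\Psi(y_2)|\ge L^{-*}|y_1-y_2|,\qquad y_1,y_2\in Y .
\end{equation}
If both points lie in the same copy of $\Lambda$, this holds because $G_j\in\E(\B,L)$. Otherwise, let $\ell$ be the left-hand side. For $b\in\Lambda$, the set $G_j(\B)$ contains the ball of radius $|b|/(12L)$ about $G_j(e+b)$, and it is disjoint from $F(\ov D)$ and from the other sets $G_i(\ov\B)$. So every component $b^j$ of $y_1$ or $y_2$ has norm at most $12L\ell$. Then $|\Delta F|\le\ell+24L^2\ell$ for the first components, and \eqref{skeleton} follows.

{\em Step 3: injectivity.} Let $\tau:=L^{-k_2}$ with $k_2$ much larger than $k_1$, and let $\sigma:=\tau^{14}$. By Lemma~\ref{lobe}(b),
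\begin{equation}\label{tail}
|P_j|+|\Gamma_j\circ P_j|+\|d(\Gamma_j\circ P_j)\|\le\tau^2/N\quad\text{on }\ov D\setminus B(p_j,\tau).
\end{equation}
Hence $\iota(x):=(x,P_1(x),\dots,P_N(x))$ is always within $2\tau$ of $Y$, and $\wt F=\Psi\circ\iota$. We show that $|\Delta\wt F|\ge\tau^2|\Delta x|$ for all $x_1,x_2\in\ov D$. This is clear if $|\Delta\wt F|\ge\tau$. Otherwise \eqref{skeleton} gives $|\Delta\iota|\le L^*\tau\le\eta^2$ for $k_2$ large. In particular $x_1$ and $x_2$ are joined in $\ov D$ by a path of length at most $C\eta^2$.

If $|x_1-p_j|\ge\eta/2$ for all $j$, then \eqref{tail} gives $|\Delta\wt F|\ge(1/L-C\tau^2)|\Delta x|$. Now let $|x_1-p_j|<\eta/2$ for some $j$. The terms of \eqref{sum} with indices other than $j$ contribute at most $C\tau^2|\Delta x|$, so it suffices to prove \eqref{neckest} for this $j$. If $|P_j(x_1)|\le\eta/2$, Step~1 applies. If $|P_j(x_1)|>\eta/2$, then $|\Delta x|\le C\tau^3|\Delta P_j|$ by Lemma~\ref{lobe}(c), and
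\[
|\Delta(F+\Gamma_j\circ P_j)|\ge|\Delta P_j|/L-CL|\Delta x|\ge|\Delta x| .
\]
Together with Lemma~\ref{lobe}(b), this proves that $\wt F\in\E(D,L^*)$.

{\em Step 4: the image.} Outside the balls $B(p_j,\tau)$ we have $|\wt F-F|\le\tau^2$. On $\ov D\cap B(p_j,\tau)$ we have
\[
|F-G_j(e)|+|\wt F-G_j(e+P_j)|\le CL\tau .
\]
This gives (i) and (ii). It also gives $|\wt F\circ S_j-G_j|\le CL\tau$ on $2c_0\ov\B$, where $S_j$ is the map of Lemma~\ref{lobe}(d). Then (iii) follows from Lemma~\ref{rouche}.
\end{proof}

\section{Filling maps for small exponents}\label{s3}

Let $D'$ be as in Theorem~\ref{flex}. From now on the exponents in $L^*$ may also depend on $\theta$. Put $m:=2n+4$ and
\[
\F(L):=\{F\in\E(D,L):F(\ov D)\subset D'_{1/L}\}.
\]
We say that $F$ is {\em $s$-dense} if every point of $D'$ has distance less than $s$ from $F(D)$. The balls to be attached to an $s$-dense map have size $O(s)$, so they change it by $O(s)$ on $\ov D$. For a H\"older estimate we need to lower $s$ to $1/L$ with a bounded number of applications of Proposition~\ref{attach}. We do this with thin balls lying along parallel complex lines.

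A segment $[a,b]\subset D'$, possibly reduced to a point, will be called {\em $\eps$-admissible} if
\[
\dist(y,\p D')\ge6\eps+\tfrac\theta3|y-b|\qquad\text{for all }y\in[a,b].
\]

\begin{Lem}\label{move}
Let $F\in\F(L)$, let $1/L\le\eps\le s\le1$, and let $v$ be a unit vector. Suppose we are given at most $L$ segments $[a_j,b_j]$ that are $\eps$-admissible and satisfy
\[
a_j-b_j\in\C v,\qquad|a_j-b_j|\le s,\qquad\dist(a_j,F(D))<\eps .
\]
Then there is $\wt F\in\F(L^*)$ such that $|\wt F-F|\le7s$ on $\ov D$, $|\wt F-F|\le1/L$ on $D_{1/L}$, and $\dist(b_j,\wt F(D))<3\eps$ for all $j$.
\end{Lem}

\begin{proof}
Every point of $D$ is within $2L^{-3}$ of $D_{L^{-3}}$. So by Lemma~\ref{rouche} the set $F(D)\cap B(a_j,2\eps)$ contains a ball of radius $L^{-4}$. Since $n\ge2$, the projection of this ball to $v^\perp\cong\C^{n-1}$ cannot be covered by $L$ balls of radius $L^{-5}$. We can therefore choose, one after another, points $\hat a_j\in F(D)\cap B(a_j,2\eps)$ such that the parallel lines $\hat a_j+\C v$ are at least $L^{-5}$ apart. Put $\hat b_j:=b_j+\hat a_j-a_j$, and set aside the indices with $\dist(\hat b_j,F(D))<\eps/2$.

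For each remaining index write $a_j-b_j=\omega_jv$. Let $Q_j\subset\C$ be the convex hull of the discs $\{|\omega|<\eps\}$ and $\{|\omega-\omega_j|<\eps+\theta|\omega_j|/3\}$. By admissibility, $\hat b_j+Q_jv\subset D'_{3\eps}$. Let $\varphi_j$ be a Riemann map of the unit disc onto $Q_j$ with $\varphi_j(0)=0$. The Poincar\'e distance from $0$ to $\omega_j$ in $Q_j$ is at most
\[
\int_0^{|\omega_j|}\frac{dt}{\eps+\theta t/3}\le\frac3\theta\log(1+L).
\]
Hence $r_j:=|\varphi_j^{-1}(\omega_j)|\le1-L^{-*}$. On the closed disc of radius $r_j$, the Cauchy estimates give $|\varphi_j'|+|\varphi_j''|\le L^*$. As $|\varphi_j'(0)|\ge\eps$, Koebe's theorem gives $\dist(\varphi_j,\p Q_j)\ge L^{-*}$ on this disc. By the Schwarz lemma, $\varphi_j^{-1}$ is then $L^*$-Lipschitz on its image.

Identify $\C^{n-1}$ with $v^\perp$ and define
\[
\widehat G_j(u):=\hat b_j+\varphi_j(u_n)v+L^{-6}u',\qquad|u|\le r_j .
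\]
The images of these maps are pairwise disjoint, lie in $D'_{2\eps}$, have diameter at most $6s$, and contain the points $\hat a_j\in F(D)$. Let $t_j\le r_j$ be the least number for which $\widehat G_j(t_j\ov\B)$ meets $F(\ov D)$. Since $\dist(\hat b_j,F(D))\ge\eps/2$, we have $t_j\ge L^{-*}$.

Apply Proposition~\ref{attach} to $F$ and the maps $G_j(u):=\widehat G_j(t_ju)$, with $L$ replaced by a large enough power $L^k$, $k\ge m$. By (i) and (ii), the resulting map $\wt F$ lies in $\F(L^*)$ and satisfies both bounds on $\wt F-F$. By (iii), $\hat b_j=G_j(0)\in\wt F(D)$. For the indices set aside, Lemma~\ref{persist} gives $\dist(\hat b_j,\wt F(D))<\eps$. Since $|\hat b_j-b_j|<2\eps$, the lemma is proved.
\end{proof}

We can now carry out one stage of the iteration. Put $s_1:=\theta\min(1,s_0)/10$ and $V(F):=\vol(D'\setminus F(D))$.

\begin{Pro}\label{stage}
There are $A=A(n,\theta)\ge2$ and $0<c_1<1$ with the following property. Let $F\in\F(L)$ be $s$-dense, where $1/L\le s\le s_1$. Then there is a $(1/L)$-dense map $\wt F\in\F(L^A)$ such that
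\begin{gather}
|\wt F-F|\le Cs\ \text{ on }\ov D,\qquad|\wt F-F|\le L^{-m}\ \text{ on }D_{L^{-m}},\label{close}\\
V(\wt F)\le(1-c_1)V(F)+C/L+\vol(D'\setminus D'_{2/L}).\label{volume}
\end{gather}
\end{Pro}

\begin{proof}
We first make the map denser. Let $v_1,\dots,v_q$ be a $\theta$-net in the unit sphere, with $q$ depending only on $n$ and $\theta$. For every $y\in D'$ there is $i$ such that $B(y+tv_i,\theta t)\subset D'$ for $0<t\le s_0$. Put $\gamma:=\theta/(8L)$ and choose a maximal $1/(8L)$-separated subset $\Sigma$ of $\{y\in D':\dist(y,\p D')\ge\gamma\}$. It has at most $CL^{2n}$ points. By the cone property, every point of $D'$ is within $1/(4L)$ of $\Sigma$.

For $y\in\Sigma$, with its direction $v_i$, put $\hat y:=y+(10s/\theta)v_i$. Then $B(\hat y,10s)\subset D'$, and $B(\hat y,s)$ contains a point of $F(D)$. Join this point to $\hat y$ by $n$ segments in $B(\hat y,s)$, changing one complex coordinate at a time. Continue with $q$ more segments, of which the $i$-th is $[\hat y,y]$ and the others are points. We have
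\[
\dist(y+tv_i,\p D')\ge\max(\theta t,\gamma-t)\ge\theta(t+\gamma)/3,\qquad0\le t\le s_0 .
\]
So all these segments are $3^{n+q}L^{-2}$-admissible. For each $k$, the $k$-th segments of all the paths are parallel to one complex line.

Apply Lemma~\ref{move} $n+q$ times. The $k$-th time, use the $k$-th segments, $\eps=3^{k-1}L^{-2}$, and $10s/\theta$ in place of $s$. In place of $L$ use first $L^{m+1}$, and then each time the larger parameter produced by the previous application. We obtain a $1/(2L)$-dense map $F^\flat\in\F(L_\flat)$, where $L^{m+1}\le L_\flat\le L^*$.

We next reduce the omitted volume. Put $d(y):=\dist(y,F^\flat(D))$, and consider the compact set
\[
R:=\{y\in D':\dist(y,\p D')\ge2/L,\ d(y)\ge L_\flat^{-2n}\}.
\]
For $t\le1$, the $t$-neighborhood of $F^\flat(\p D)$ has volume at most $CL_\flat^{2n-1}t$. Therefore
\begin{equation}\label{R}
\vol R\ge V(F^\flat)-C/L-\vol(D'\setminus D'_{2/L}).
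\end{equation}
By Vitali's covering lemma there are disjoint balls $B(y_j,d(y_j))$, $y_j\in R$, of total volume at least $3^{-2n}\vol R$. There are at most $L^*$ of them. They lie in $D'_{1/L}\setminus F^\flat(D)$, have diameter less than $1/L$, and touch $F^\flat(\ov D)$. Apply Proposition~\ref{attach} to $F^\flat$ and $G_j(u):=y_j+d(y_j)u$, with a large enough power $L_\flat^k$, $k\ge m$, as the parameter. This gives $\wt F\in\F(L^*)$.

Adding the errors of the $n+q+1$ modifications gives \eqref{close}. By Lemma~\ref{persist}, $\wt F$ is $(1/L)$-dense, and both $F(D)\setminus F^\flat(D)$ and $F^\flat(D)\setminus\wt F(D)$ have volume at most $C/L$. By (iii), $\wt F(D)\setminus F^\flat(D)$ has volume at least $c_1\vol R$, where $c_1:=(c_0/3)^{2n}$. Now \eqref{volume} follows from \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
Let $F_0$ be an injective holomorphic map from a neighborhood of $\ov D$ into $D'$, for instance an affine one. It belongs to $\F(L)$ for all large $L$. Choose a finite $s_1/2$-net in $D'$, and join a point of $F_0(D)$ to each point of the net by a polygonal path in $D'$. After subdividing, all segments are $\eps$-admissible for small $\eps$ and have length at most $1$. After inserting trivial segments, the paths have the same number of segments, and for each $k$ only one of the $k$-th segments is nontrivial. Finitely many applications of Lemma~\ref{move}, starting with $\eps$ small and $L$ large, give an $s_1$-dense map $F_1$ as close to $F_0$ as we wish on a given compact subset of $D$.

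Choose $L_1\ge1/s_1$ as large as we wish with $F_1\in\F(L_1)$, and put $L_{k+1}:=L_k^A$ and $s_{k+1}:=1/L_k$. Proposition~\ref{stage} produces successively $s_k$-dense maps $F_k\in\F(L_k)$. For $k\ge2$, the difference $F_{k+1}-F_k$ is bounded by $CL_k^{-1/A}$ and has Lipschitz constant at most $CL_k^A$. Hence
\[
\|F_{k+1}-F_k\|_{C^\alpha(\ov D)}\le CL_k^{A\alpha-(1-\alpha)/A}.
\]
For $\alpha:=1/(A^2+2)$ the exponent is negative, so $F_k$ converges in $C^\alpha(\ov D)$ to a map $F$ that is holomorphic in $D$.

By \eqref{close}, $|F-F_k|\le2L_k^{-m}$ on $D_{L_k^{-m}}$. For $k=1$ this proves the approximation statement. By Lemma~\ref{persist} it also gives $V(F)\le V(F_k)+C/L_k$. The last two terms in \eqref{volume} tend to zero as $L\to\infty$, so $V(F_k)\to0$ and $V(F)=0$. In particular the Jacobian of $F$ is not identically zero. By Hurwitz's theorem, $F$ is injective on $D$, and each point of $F(D)$ belongs to $F_k(D)$ for large $k$. Thus $F(D)\subset D'$, and $F$ is a filling map.
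\end{proof}

\begin{proof}[Proof of Corollary~\ref{manifold}]
By \cite{FS2}, there is a locally biholomorphic map $\Theta$ of $\B$ onto $X$. It suffices to find a domain $D'\Subset\B$ with the cone property on which $\Theta$ is a filling map, since we can then compose $\Theta$ with the map of Theorem~\ref{flex}.

Take a smooth triangulation of $X$ so fine that $\Theta$ has an inverse branch near each closed simplex. Use these branches to lift the open simplices of top dimension to sets $S_i\Subset\B$. Choose a smooth closed curve $\gamma$ in $\B$ meeting every $S_i$. Since $2n\ge4$, after a small perturbation $\Theta\circ\gamma$ is embedded, avoids the faces of codimension at least $2$, and crosses the other faces transversally. Let $T$ be a thin open tube around $\gamma$, such that $\Theta$ is injective on $\ov T$ and $\Theta(\p T)$ is transversal to the faces.

The set $S_i\cap\Theta^{-1}(\Theta(\ov T))$ consists of finitely many thin tubes around disjoint arcs. By uniqueness of lifts, each of them is either contained in $\ov T$ or disjoint from it. Removing those of the second kind from $S_i$ leaves a connected open set $S_i'$ that meets $T$. Put $D':=T\cup\bigcup_iS_i'$. This is a domain on which $\Theta$ is injective, and $X\setminus\Theta(D')$ lies in the union of the faces and $\Theta(\p T)$. The sets $T$ and $S_i'$ are interiors of compact manifolds with corners. So they have the cone property, and so does their union.
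\end{proof}

\section{Rigidity for exponents greater than $3/4$}\label{s4}

Let $D$ and $F$ be as in Theorem~\ref{rigid}. We may assume $\alpha<1$, and constants may now depend on $F$. Put
\[
\Omega:=F(D),\qquad g:=F^{-1}\colon\Omega\to D,\qquad J:=\det dF .
\]
Note that $\p\Omega=F(\p D)$. Let $W$ be the interior of $\ov\Omega$. We assume that $A:=W\setminus\Omega$ is not empty and work towards a contradiction.

As before, $\rho$ is the signed distance to $\p D$, and we write $\delta:=-\rho$. For $x\in D$ near $\p D$, let $\pi(x)$ be the nearest boundary point and $H_x:=\ker\p\rho(x)=H_{\pi(x)}$. The Levi form $\Lev$ of $\rho$ is positive semidefinite on $H_x$, because $-\log\delta$ is plurisubharmonic. By Lemma~\ref{stein}, $T_x:=dF_x|_{H_x}$ extends continuously to $\p D$. Thus, in an orthonormal basis adapted to $H_x$, one column of $dF_x$ is $O(\delta^{\alpha-1})$ and the others are bounded. By Cramer's rule,
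\begin{equation}\label{cramer}
|J|+\|J\,(dF)^{-1}\|\le C\delta^{\alpha-1}.
\end{equation}
Let $Z$ be the compact set of points $p\in\p D$ where $T_p$ is not injective.

\begin{Lem}\label{point}
There is a point $y_0\in A\setminus F(Z)$.
\end{Lem}

\begin{proof}
Otherwise $A$ has zero $(2n-1)$-dimensional Hausdorff measure, by Corollary~\ref{cover}. Relatively closed sets of this kind are removable for bounded holomorphic functions \cite{Sh}. So $g$ extends to a holomorphic map $W\to\ov D$, and $F\circ g=\mathrm{id}$ by continuity. Then $g$ is injective, hence open, and $g(W)\subset D$. This means $W\subset\Omega$, contrary to our assumption.
\end{proof}

Fix a ball $U$ centered at $y_0$ with $\ov U\subset W\setminus F(Z)$. For $p\in\p D\cap F^{-1}(\ov U)$ we have $|T_pu|\ge c|u|$, and $\Pi_p:=T_p(H_p)$ is a complex hyperplane. The injectivity of $F$ forces these hyperplanes to match wherever the images of two parts of $\p D$ meet.

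\begin{Lem}\label{match}
For $p,q\in\p D\cap F^{-1}(\ov U)$, the angle between $\Pi_p$ and $\Pi_q$ is at most $C|F(p)-F(q)|^\beta$, where $\beta:=1-\frac1{2\alpha}$.
\end{Lem}

\begin{proof}
Suppose the angle $\vartheta$ is positive. The linear map $(u,u')\mapsto T_pu-T_qu'$ from $H_p\times H_q$ to $\C^n$ then has a right inverse $(S_1,S_2)$ of norm at most $C/\vartheta$. Let $t>0$ be small with $t^\alpha\ge|F(p)-F(q)|$, and let $\nu_p,\nu_q$ be the outer unit normals of $D$. By Lemma~\ref{stein}, for $|b|\le c\vartheta\sqrt t$,
\[
F(p-t\nu_p+S_1b)-F(q-10t\nu_q+S_2b)=b+O(t^\alpha).
\]
We have $0<\delta\le2t$ at the first of these two points and $\delta\ge5t$ at the second. As $F$ is injective, the left-hand side never vanishes. By Lemma~\ref{rouche}, this is possible only if $c\vartheta\sqrt t\le Ct^\alpha$. Hence $\vartheta\le Ct^{\alpha\beta}$, which proves the lemma.
\end{proof}

Choose unitary affine coordinates $(z,w)\in\C^{n-1}\times\C$ in the target such that $\Pi_p=\{dw=0\}$ for all $p\in F^{-1}(y_0)$. As $y\to y_0$ in $\Omega$, the point $g(y)$ accumulates only on $F^{-1}(y_0)$. So after shrinking $U$, for every $x\in\ov D$ with $y=F(x)\in U$ we have $|T_xu|\ge c|u|$, and $T_x(H_x)$ is spanned by vectors
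\[
Y_j=\frac\p{\p z_j}+\xi_j(y)\frac\p{\p w},\qquad j=1,\dots,n-1,\qquad|\xi|\le1 .
\]
The function $\xi=(\xi_j)$ is smooth on $U\cap\Omega$. By Lemma~\ref{match}, it is well defined and of class $C^\beta$ on $U\cap A$. Let $\eta$ be a $C^\beta$ extension of $\xi|_{U\cap A}$ to $\C^n$. Define the continuous function $r$ on $U$ by $r:=\rho\circ g$ on $U\cap\Omega$ and $r:=0$ on $U\cap A$. Comparing the points $F(x)$ and $F(\pi(x))$ by means of Lemma~\ref{stein}, and shrinking $U$ again, we get
\begin{equation}\label{xieta}
|\xi-\eta|\le C|r|^{\alpha-1/2}\quad\text{on }U .
\end{equation}

In the following formulas, functions on $D$ are evaluated at $g(y)$. The vectors $X_j:=dg(Y_j)$ form a basis of $H_x$, with uniform bounds for it and for the dual basis. Since $\det(X_1,\dots,X_{n-1},\p g/\p w)=1/J$, it follows that
\begin{equation}\label{rw}
c/|J|\le|r_w|\le C/|J| .
\end{equation}
We have $Y_jr=r_{z_j}+\xi_jr_w=0$. Differentiating this identity along the conjugate of a $(1,0)$ vector $Y$ gives
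\begin{equation}\label{levi}
r_w\,\ov Y\xi_j=-\Lev\big(X_j,dg(Y)\big)\quad\text{on }U\cap\Omega .
\end{equation}

Fix a smooth nondecreasing function $\chi$ on $\R$ that vanishes on $(-\infty,1/4]$, equals $1$ on $[1,\infty)$, and satisfies $\chi'\ge1$ on $[1/3,2/3]$. The functions $\chi_t:=\chi(-r/t)$ are smooth on $U$ and vanish near $A$. Every point of $U$ belongs to $F(\ov D)$, so the set $\{\chi_t\ne1\}$ lies within $Ct^\alpha$ of $F(\p D)$. By Corollary~\ref{cover},
\begin{equation}\label{layer}
\vol\{y\in U:\chi_t(y)\ne1\}\le Ct^{2\alpha-1}.
\end{equation}

\begin{Lem}\label{sobolev}
The function $\xi$ belongs to $W^{1,2}_{\rm loc}(U)$.
\end{Lem}

\begin{proof}
Let $\omega$ be the form $\bar\p\xi$ computed on $U\cap\Omega$, a set of full measure in $U$. By \eqref{cramer}, \eqref{rw} and \eqref{levi}, $|\omega|\le C\delta^{\alpha-1}$. Changing variables and using $\alpha>3/4$, we find
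\[
\int_U|\omega|^2\le C\int_D\delta^{2\alpha-2}|J|^2\le C\int_D\delta^{4\alpha-4}<\infty .
\]
We show that $\bar\p\xi=\omega$ in the sense of distributions on $U$. Let $\eta^t$ be the mollification of $\eta$ at scale $t^\alpha$. Then $|\eta^t-\eta|\le Ct^{\alpha-1/2}$ and $|\nabla\eta^t|\le Ct^{-1/2}$. By \eqref{xieta}, the smooth functions $\xi^t:=\chi_t\xi+(1-\chi_t)\eta^t$ converge uniformly to $\xi$ as $t\to0$, and
\[
\bar\p\xi^t=\chi_t\omega+(\xi-\eta^t)\,\bar\p\chi_t+(1-\chi_t)\,\bar\p\eta^t .
\]
Since $|\nabla r|\le C|r_w|$, \eqref{rw} and \eqref{cramer} give
\[
\int_U|\nabla\chi_t|\le\frac Ct\int_{\{t/4\le\delta\le t\}}|J|\le Ct^{\alpha-1}.
\]
In view of this, \eqref{xieta} and \eqref{layer}, each of the last two terms in $\bar\p\xi^t$ has $L^1$ norm at most $Ct^{2\alpha-3/2}$. This tends to zero, again because $\alpha>3/4$. Thus $\bar\p\xi=\omega\in L^2(U)$, and the lemma follows from the ellipticity of $\bar\p$ on functions.
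\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The set $\p D\cap F^{-1}(U)$ is nonempty and open in $\p D$, so it contains a point $p$ where the Levi form is not zero. Choose $\phi\in C_0^\infty(U)$ with $\phi\ge0$ and $\phi(F(p))>0$. We estimate in two ways the integral
\[
I_t:=\int_U\phi\,\sum_j(\ov Y_j\xi_j)\,\frac{\p\chi_t}{\p w}.
\]
By \eqref{levi}, the integrand equals $t^{-1}\phi\,\chi'(-r/t)\sum_j\Lev(X_j,X_j)$. The last sum is nonnegative, and it is bounded below by a positive constant near $p$. So for a small ball $B$ centered at $p$,
\begin{equation}\label{lower}
I_t\ge\frac ct\int_{B\cap\{t/3\le\delta\le2t/3\}}|J|^2 .
\end{equation}

On the other hand, put $u:=\chi_t-1$ and $\{f,u\}_{a,b}:=f_au_b-f_bu_a$, where the subscripts denote partial derivatives. Since $r$ is real, $\ov Y_ju=0$ on $U$. Subtracting $(\xi_j)_w\ov Y_ju$, we obtain
\[
(\ov Y_j\xi_j)\,u_w=\{\xi_j,u\}_{\bar z_j,w}+\ov{\xi_j}\,\{\xi_j,u\}_{\bar w,w}.
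\]
For smooth $f$ and a test function $\psi$, integration by parts gives
\[
\int\psi\,\{f,u\}_{a,b}=-\int u\,\{f,\psi\}_{a,b}.
\]
By approximation, the same holds for $f\in W^{1,2}_{\rm loc}$ and compactly supported $\psi\in W^{1,2}$. By Lemma~\ref{sobolev} we may take $f=\xi_j$, and $\psi=\phi$ or $\psi=\phi\ov{\xi_j}$. Hence
\[
I_t=\int_U(1-\chi_t)\sum_j\Big(\{\xi_j,\phi\}_{\bar z_j,w}+\{\xi_j,\phi\ov{\xi_j}\}_{\bar w,w}\Big).
\]
The sum is integrable and does not depend on $t$. By \eqref{layer}, $I_t\to0$ as $t\to0$.

Summing \eqref{lower} over dyadic values of $t$ and using the Cauchy--Schwarz inequality, we conclude that
\[
\int_{B\cap\{0<\delta\le t\}}|J|=o(t).
\]
Consider the functions $\chi(\delta/t)J$, extended by zero to $B$. They converge in $L^1(B)$ to the extension of $J$ by zero, and their $\bar\p$ tends to zero in $L^1(B)$. So this extension is holomorphic in $B$. As it vanishes on $B\setminus\ov D$, we get $J\equiv0$. This contradicts the injectivity of $F$. Therefore $A$ is empty.
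\end{proof}

\appendix
\section{}

\subsection{Stability of images}
We have used the following form of Rouch\'e's theorem.

\begin{Lem}\label{rouche}
Let $G$ be holomorphic near $\ov{B(x,t)}\subset\C^n$, with values in $\C^n$, and let $|\Delta G|\ge|\Delta x|/L$ on this closed ball. Let $H$ be continuous there, with $|H-G|\le\eps<t/L$. Then $H(B(x,t))\supset B(G(x),t/L-\eps)$.
\end{Lem}

\begin{proof}
Let $y$ lie in the latter ball. On $\p B(x,t)$, the maps $H-y$ and $G-G(x)$ differ by less than $t/L\le|G-G(x)|$. So they have the same degree at $0$, which is $1$.
\end{proof}

\begin{Lem}\label{persist}
Let $F\in\E(D,L)$ with $L$ large, and let $m=2n+4$. Let $H\colon D\to\C^n$ be continuous, with $|H-F|\le2L^{-m}$ on $D_{L^{-m}}$. Then $\vol(F(D)\setminus H(D))\le C/L$, and every point of $F(\ov D)$ is within $L^{-3}$ of $H(D)$.
\end{Lem}

\begin{proof}
Put $t:=L^{-2n-1}$. Lemma~\ref{rouche}, applied to the balls $B(x,t/2)$ with $x\in D_t$, gives $H(D)\supset F(D_t)$. The volume of $F(D\setminus D_t)$ is at most $CL^{2n}t$, and every point of $F(\ov D)$ is within $CLt\le L^{-3}$ of $F(D_t)$.
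\end{proof}

\subsection{H\"older continuous maps in complex tangent directions}
Let $D\subset\C^n$ be a smoothly bounded domain, and let $F\colon D\to\C^n$ be holomorphic and of class $C^\alpha(\ov D)$, where $1/2<\alpha<1$. We use the notation of Section~\ref{s4}. By Taylor's formula for $\rho$, there are $c,t_0>0$ such that $t/2\le\delta(p-t\nu_p+u)\le2t$ whenever
\begin{equation}\label{range}
p\in\p D,\qquad0<t\le t_0,\qquad u\in H_p,\qquad|u|\le c\sqrt t .
\end{equation}
The following is a form of Stein's theorem \cite{St2} on the gain of regularity in complex tangent directions.

\begin{Lem}\label{stein}
The map $T_x=dF_x|_{H_x}$ extends continuously to $\p D$, and $\|T_x-T_{\pi(x)}\|\le C\delta(x)^{\alpha-1/2}$. In the range \eqref{range},
\[
F(p-t\nu_p+u)=F(p)+T_pu+O(t^\alpha).
\]
\end{Lem}

\begin{proof}
By the Cauchy estimates, $\|dF\|\le C\delta^{\alpha-1}$. Put $f_t(u):=F(p-t\nu_p+u)$. Then $\p f_t/\p t$ is holomorphic in $u$ and bounded by $Ct^{\alpha-1}$ for $|u|\le c\sqrt t$. So its linear part at $u=0$ has norm at most $Ct^{\alpha-3/2}$, and the remainder after its Taylor polynomial of degree one is at most $Ct^{\alpha-2}|u|^2$. Integrating the first bound over $(0,t)$ proves the statements about $T$. Integrating the second over $(t,t_0)$ gives
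\[
|f_t(u)-f_t(0)-T_{p-t\nu_p}u|\le Ct^{\alpha-1}|u|^2\le Ct^\alpha .
\]
Replacing $f_t(0)$ by $F(p)$ and $T_{p-t\nu_p}$ by $T_p$ introduces a further error $O(t^\alpha)$.
\end{proof}

\begin{Cor}\label{cover}
For small $t$, the $t^\alpha$-neighborhood of $F(\p D)$ has volume at most $Ct^{2\alpha-1}$. If $\alpha>2/3$, then $F(Z)$ has zero $(2n-1)$-dimensional Hausdorff measure.
\end{Cor}

\begin{proof}
The nonisotropic balls
\[
Q(p,t):=\{x\in\p D:|x-p|\le\sqrt t,\ |\langle x-p,\nu_p\rangle|\le t\}
\]
have area comparable to $t^n$ and satisfy the usual covering lemma \cite{St1}. So any set $E\subset\p D$ is covered by at most $Ct^{-n}$ of them, with centers in $E$. Let $x\in Q(p,t)$, and let $u$ be the projection of $x-p$ to $H_p$. Then $x$ is within $Ct$ of $p-c^{-2}t\nu_p+u$, and Lemma~\ref{stein} gives $F(x)=F(p)+T_pu+O(t^\alpha)$.

Hence, if $T_p$ has rank at most $k$ on $E$, then $F(E)$ is covered by $Ct^{-n+k(1-2\alpha)}$ balls of radius $t^\alpha$. Taking $E=\p D$ and $k=n-1$ gives the first statement. For $E=Z$ and $k=n-2$, the sum of the $(2n-1)$-th powers of the radii is at most $Ct^{3\alpha-2}$, which gives the second.
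\end{proof}

\end{document}
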